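# Calibrated Uncertainty in Bayesian Leave-One-Out Comparison of Regular and Singular Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Bayesian models are commonly compared by reporting the difference of their leave-one-out cross-validation (LOO-CV) log scores with a standard error, and reading the pair as a normal distribution. Sivula, Magnusson, Matamoros and Vehtari showed that this can fail however large the data set is: in a linear regression with one irrelevant balanced covariate, the skewness of the error tends to $-2^{3/2}$. We extend that result to general designs and effect sizes, and describe the asymptotic distribution of the error for regular and singular models, nested or not. Our main result is that the asymptotic miscalibration can be removed completely. From the posterior distribution of the pointwise log-likelihoods we construct a randomised uncertainty distribution with asymptotically exact coverage at every level, uniformly in how similar the models are. On the scale of the summed log score, each of its quantiles is within $O_p(1)$ of the usual normal quantile, and this order cannot be improved. The general construction has large constants. For regular models we give closed-form alternatives, including a non-randomised one for nested models.

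**Keywords:** model comparison, leave-one-out cross-validation, calibration, singular models, asymptotics

## 1 Introduction

When two models are fitted to the same data, we want to know how much better one will predict than the other. LOO-CV estimates this difference, and the spread of its pointwise terms gives a standard error (Vehtari et al., 2017). The resulting normal approximation is used for intervals and for the probability that one model is better.

Sivula et al. (2025) found that this approximation breaks down when the models make similar predictions. Their main asymptotic result, Proposition 5, compares an intercept-only normal model with a model that adds one balanced $\pm1$ covariate. The skewness of the LOO-CV error tends to $-2^{3/2}$ if the covariate has no effect, and to $0$ otherwise. Their experiments show that the Bayesian bootstrap does not help, and they leave singular models open.

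This raises three questions. What happens between zero and fixed effects? What happens outside linear regression? Is there any uncertainty distribution that is calibrated in all these regimes?

### 1.1 Our Contributions

Write $\Delta$ for the difference in predictive performance, $\hat\Delta$ for its LOO-CV estimate, and $\Phi$ for the standard normal distribution function.

1. In normal linear regression, the absolute skewness of the error never exceeds $2^{3/2}$. We find its asymptotic value for general designs and all effect sizes (Proposition 1).
2. For a class that includes regular, misspecified and singular models, the error of a close comparison is asymptotically the Gaussian divergence of a vector field, and the standard error SE is the length of that field (Theorem 1).
3. For the same class, we construct a randomised distribution whose quantiles $Q_z$ satisfy
$$\Pr(\Delta\le Q_z)\to\Phi(z),\qquad Q_z=\hat\Delta+z\,\mathrm{SE}+O_p(1)\qquad\text{for every }z\in\mathbb R,$$
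uniformly over the class (Theorem 2). The remainder cannot be made $o_p(1)$.
4. For regular models we give two explicit calibrated distributions (Propositions 3 and 4).

## 2 Problem Setting

The observations $y=(y_1,\dots,y_n)$, each including its covariates, are independent with common law $P$. We allow $P$, the models and the priors to depend on $n$, so that a statement proved for every sequence in a class holds uniformly over that class. Model $\mathrm M_k$, $k\in\{a,b\}$, has log-likelihood $\ell_k(\cdot,\theta)$, prior $\pi_k$ on $\Theta_k$, and posterior predictive density $p_k(\cdot\mid y)$. The target is the difference in expected log pointwise predictive density (elpd),
$$\Delta=n\int\{\log p_a(\tilde y\mid y)-\log p_b(\tilde y\mid y)\}\,P(d\tilde y).$$
It depends on the data and is therefore random.

| Symbol | Meaning |
|---|---|
| $\mathbb P_n$, $\mathbb G_n$ | empirical measure and $\sqrt n(\mathbb P_n-P)$ |
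| $\mathrm E_k,\mathrm{Var}_k,\mathrm{Cov}_k$ | posterior moments in $\mathrm M_k$ |
| $\lVert\cdot\rVert_1$, $\lVert\cdot\rVert_F$ | nuclear and Frobenius norms of a matrix |
| $\lVert\cdot\rVert_{P,j}$ | norm in $L^j(P)$ |
| $\varphi$, $\mathrm{He}_j$ | standard normal density, probabilists' Hermite polynomials |
| $e_j(J)$ | coefficient of $t^j$ in $\det(I+tJ)$ |

### 2.1 Bayesian Cross-Validation

With $d_i=\log p_a(y_i\mid y_{-i})-\log p_b(y_i\mid y_{-i})$, put
$$\hat\Delta=\sum_i d_i,\qquad \mathrm{SE}^2=\frac n{n-1}\sum_i(d_i-\hat\Delta/n)^2,\qquad \mathrm{err}=\hat\Delta-\Delta .$$
Let $\lambda_k=(\ell_k(y_i,\theta)-\mathbb P_n\ell_k(\cdot,\theta))_{i\le n}$ be the centred vector of pointwise log-likelihoods, with $\theta$ drawn from the posterior. We use
$$v=\mathrm E_a\lambda_a-\mathrm E_b\lambda_b,\qquad A=\mathrm{Cov}_a(\lambda_a)-\mathrm{Cov}_b(\lambda_b).\tag{1}$$
These are moments of the same log-likelihood draws that are used to compute LOO-CV in practice. We ignore Monte Carlo error.

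### 2.2 Uncertainty in Cross-Validation Estimators

An uncertainty distribution for $\Delta$ is computed from the data and possibly from independent random numbers. Let $Q_z$ be its $\Phi(z)$-quantile. We call it *calibrated* if $\Pr(\Delta\le Q_z)\to\Phi(z)$ for every $z$. For continuous distributions this says that the probability integral transform of $\Delta$ is asymptotically uniform, which is the criterion of Sivula et al. (2025). The normal approximation has $Q_z=\hat\Delta+z\,\mathrm{SE}$.

### 2.3 Problems in Quantifying the Uncertainty

We review the known obstacles and the closest results.

**Normal Limits Need Stability.** Bayle et al. (2020) and Austern and Zhou (2025) prove central limit theorems for cross-validation under stability conditions. Bayle et al. (2026) show that stability can fail for a comparison of two stable procedures, and restore coverage by conservatively combining single-model intervals. Fava (2026) obtains normality under a locality condition, and notes that normality may fail for parametric models.

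**Pointwise Validity.** The closest work is by Xu et al. (2026). For $K$-fold cross-validation with fixed $K$, they derive non-Gaussian limits from a finite-dimensional approximation of the loss difference, and construct pointwise valid intervals. Their affine case is the $K$-fold counterpart of our Theorem 1(iii). Uniform validity is harder, because the limit depends on an effect of order $n^{-1/2}$ that cannot be estimated consistently.

**Uniform Inference for Related Targets.** Vuong's (1989) test concerns the best-fitting members of two regular models. Shi (2015) makes it uniformly valid with a worst-case critical value. Schennach and Wilhelm (2017) obtain exact asymptotic size by adding noise that is unbounded on the elpd scale. For a Gaussian mean, Trippe et al. (2023) give confidence bounds for the realised loss difference of two estimates, and Bellec and Zhang (2021) study the variance of its unbiased estimate. The preprint arXiv:2612.44090, *Uniform Inference for Bayesian Prediction and Model Comparison*, may also be related, but we have not been able to consult its text.

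**Singular Models.** Watanabe (2009, 2010) derives the asymptotics of LOO-CV and of the generalisation loss for one singular model under a fixed law. We use his cumulant expansion and his resolution argument. We know of no earlier uniformly exact intervals for $\Delta$ of width $O_p(1+\mathrm{SE})$, even for regular models.

## 3 Theoretical Analysis of the Error

### 3.1 Bayesian Linear Regression

In this subsection only, we use the fixed-design setting of Sivula et al. (2025, Section 3). Both models are normal linear regressions with flat priors and a fixed variance $\tau^2$, and new responses are drawn at the same design. Let $\Pi_k$ be the hat matrix of $\mathrm M_k$, let $d_k$ be its rank, and let $\bar h<1$ be the largest leverage in either model.

**Proposition 1.**

(i) *For every $n$, every design and every Gaussian law of $y$ under which* err *is not constant, $|\mathrm{skewness}(\mathrm{err})|\le2^{3/2}$.*

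(ii) *Let $y\sim\mathrm N(m,\sigma_\star^2I)$, $A_0=\Pi_a-\Pi_b$ and $\mu=A_0m/\sigma_\star$. Suppose that the ranks are bounded, $\bar h\to0$, $\bar h|(I-\Pi_b)m|/\sigma_\star\to0$, and $\|A_0\|_F+|\mu|$ is bounded away from zero. Then*
$$\mathrm{skewness}(\mathrm{err})=\frac{8(d_a-d_b)+6\mu^\top A_0\mu}{(2\|A_0\|_F^2+|\mu|^2)^{3/2}}+o(1).$$

*Proof.* See Appendix A.

If $\mathrm M_b$ adds $q$ covariates to $\mathrm M_a$, the leading term is
$$-\frac{8q+6|\mu|^2}{(2q+|\mu|^2)^{3/2}}.$$
The two limits found by Sivula et al. are the endpoints $|\mu|\to0$ and $|\mu|\to\infty$ for $q=1$. By (i), their example is asymptotically the worst possible.

### 3.2 Models

We return to the setting of Section 2. For each model choose an integrable reference function $\ell_k^*$, typically the best-fitting log-likelihood. Put
$$g_\theta=\sqrt n\{\ell_k(\cdot,\theta)-\ell_k^*\},\qquad g_0=\sqrt n\{\ell_a^*-\ell_b^*-P(\ell_a^*-\ell_b^*)\},\qquad\beta_n=\|g_0\|_{P,2}.$$
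The number $\beta_n$ measures the separation of the models. Similar predictions correspond to bounded $\beta_n$.

**Assumption A.** There are a constant $B$, independent of $n$, and measurable functions $r:\Theta_k\to[0,\infty)$ such that, for both models:

- (A1) $|\sqrt n\,Pg_\theta+r(\theta)^2|\le B(1+r(\theta))$ for all $\theta$, and $\beta_n\le B\sqrt n$.
- (A2) $0<\pi_k(r\le R)\le BR^B\pi_k(r\le1)$ for all $R\ge1$.
- (A3) The class $\mathcal G$ formed by $g_0/(1+\beta_n)$ and all $g_\theta/(1+r(\theta))$ has an envelope $H$ with $PH^4\le B$. For $0<\delta\le1$, it is covered by at most $(B/\delta)^B$ brackets of $L^2(P)$-size less than $\delta$.

Suprema over $\mathcal G$ are assumed measurable. Roughly, $r^2$ is $n$ times the excess Kullback–Leibler divergence. The assumption requires neither identifiability nor an asymptotically normal posterior. We verify it in two settings.

**Regular Pairs.** Each $\Theta_k\subset\mathbb R^{d_k}$ is fixed, compact and convex, with a fixed positive continuous prior density. The log-likelihood and its first three $\theta$-derivatives are bounded by a function $H_0$ with $\sup_nPH_0^4<\infty$. We take $\ell_k^*=\ell_k(\cdot,\theta_k^*)$, where $\theta_k^*$ stays away from the boundary and
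$$K(\theta):=P\{\ell_k^*-\ell_k(\cdot,\theta)\}\ge c|\theta-\theta_k^*|^2$$
for a constant $c>0$. Finally, $\|g_0\|_{P,4}=O(1+\beta_n)$. The models may be misspecified, and may be nested, overlapping or disjoint.

**Analytic Pairs.** These are singular models in the sense of Watanabe (2009). Each $\Theta_k$ is a fixed compact box with a fixed positive smooth prior density. The fixed log-likelihood extends holomorphically to a complex neighbourhood of $\Theta_k$, where it is bounded by $H_0\in L^4(P_0)$ for a fixed law $P_0$. Let $\theta_k^*$ maximise $P_0\ell_k(\cdot,\theta)$, and define $\ell_k^*$ and $K$ as above, using $P_0$. We assume $K\not\equiv0$ and Watanabe's condition of relatively finite variance,
$$P_0\{\ell_k(\cdot,\theta)-\ell_k^*\}^2\le CK(\theta).$$
The data come from any law with $dP/dP_0=1+h_n/\sqrt n$ and $h_n$ uniformly bounded. Examples are reduced-rank regression and tanh networks with bounded inputs and Gaussian noise, when $P_0$ belongs to the model.

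**Proposition 2.** *Regular pairs and analytic pairs satisfy Assumption A for all large $n$.*

*Proof.* See Appendix B.

### 3.3 Asymptotic Behaviour as a Function of the Separation

Well-separated models are in the familiar stable regime. For similar models, the error and the standard error are functions of one Gaussian vector.

**Theorem 1.** *Under Assumption A, $\|A\|_1=O_p(1)$ and $\mathrm{SE}=|v|+o_p(1)$.*

(i) *If $\beta_n\to\infty$, then $\mathrm{SE}/\beta_n\to1$ in probability and $\mathrm{err}/\mathrm{SE}\to\mathrm N(0,1)$ in law.*

(ii) *If $\beta_n=O(1)$, there are a finite-dimensional standard Gaussian vector $\xi$, on an extended probability space, and a non-random smooth gradient field $\tilde v$, both depending on $n$, such that*
$$\mathrm{err}=\langle\xi,\tilde v(\xi)\rangle-\operatorname{div}\tilde v(\xi)+o_p(1),\qquad\mathrm{SE}=|\tilde v(\xi)|+o_p(1).\tag{2}$$

(iii) *For a regular pair, (ii) holds with $\tilde v(\xi)=\mu+A_0\xi$, where $A_0$ is symmetric of rank at most $d_a+d_b$ and $|\mu|=\beta_n+o(1)$.*

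*Proof.* See Appendix C.

**Missing Variance.** By the second-order Stein formula (Stein, 1981; Bellec and Zhang, 2021), the leading term of err in (2) has mean zero and variance $\mathrm E|\tilde v|^2+\mathrm E\|\nabla\tilde v\|_F^2$. The standard error reflects only the first part, in singular as well as regular models.

**Nested Models.** We call a regular pair *nested* if the following hold:

- $\mathrm M_a$ fixes the last $q\ge1$ parameters of $\mathrm M_b$;
- $P\dot\ell_b\dot\ell_b^\top=-P\ddot\ell_b$ at $\theta_b^*$, as when $\mathrm M_b$ is correctly specified;
- $\sqrt n|\theta_a^*-\theta_b^*|=O(1+\beta_n)$.

**Corollary 1.** *For a nested pair with $\beta_n\to\beta<\infty$,*
$$(\mathrm{err},\mathrm{SE})\to\big(q-\langle Y-\mathrm EY,Y\rangle,\;|Y|\big)$$
*in law, where $Y$ is normal in $\mathbb R^q$ with covariance $I$ and $|\mathrm EY|=\beta$. For a nested pair, the normal approximation is calibrated if and only if $\beta_n\to\infty$.*

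*Proof.* See Appendix C.4.

For $q=1$ and $\beta=0$, the ratio err/SE has the limit $1/|Y|-|Y|$. The nominal 95% interval then has limiting coverage $0.66$, and doubling the standard error raises this only to $0.81$.

## 4 Calibrating the Uncertainty

### 4.1 General Models

The field $\tilde v$ depends on the unknown $P$. Its value and its derivative at the realised $\xi$ are, however, reflected in the observable $v$ and $A$. We use an exact Gaussian identity that involves only such local quantities. It is the finite-dimensional form of Ramer's (1974) change-of-variables formula, continued to complex arguments.

**Lemma 1.** *Let $\xi$ be standard Gaussian in $\mathbb R^m$, and let $w:\mathbb R^m\to\mathbb R^m$ be continuously differentiable, with $w$ and $\nabla w$ bounded. For all $t\in\mathbb C$,*
$$\mathrm E\big[\det(I+t\nabla w(\xi))\exp\{-t\langle\xi,w(\xi)\rangle-t^2|w(\xi)|^2/2\}\big]=1 .$$

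*Proof.* For small real $t$, the map $\xi\mapsto\xi+tw(\xi)$ is an orientation-preserving diffeomorphism. The claim then follows by changing variables in the integral of the Gaussian density. The left side is entire in $t$. ∎

For imaginary $t$, the lemma yields a correction to $\Phi$ with exactly the right expectation. The corrected function need not be monotone, so it is not yet a distribution function. We restore monotonicity by mixing over a range of scales.

**A Posterior Scale.** With independent posterior draws, let
$$D=|\lambda_a-\lambda_a'|+|\lambda_b-\lambda_b'|,\qquad\psi(t)=\log\mathrm Ee^{tD},$$
$$s=1+\log\int_0^\infty\exp\{(2+\psi(t))^{1/3}-t\}\,dt.\tag{3}$$
Let $\dot s$ be the gradient of $s$ at $\gamma=0$ when the two posteriors are reweighted by $e^{\langle\gamma,\lambda_k\rangle}$. This scale is designed so that, even for multimodal posteriors,
$$\|A\|_1\le s^6/2,\qquad|\dot s|\le2.\tag{4}$$

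**A Corrected Distribution Function.** For $u\ge s$, put
$$\rho=u^7,\quad S=\sqrt{|v|^2+\rho^2},\quad w=\frac vS,\quad\sigma=\frac\rho S,\quad J=\frac{(I-ww^\top)A}\rho-\frac{7\sigma}u\,w\dot s^\top,\tag{5}$$
$$G_J(t)=\Phi(t)-\varphi(t)\sum_{j\ge1}e_j(J)\,\mathrm{He}_{j-1}(t).$$

**Mixing Over Scales.** For a constant $\Lambda$, define
$$F(x,z)=\int_{\Lambda^2}^\infty G_J\Big(\frac{x+zS}\rho\Big)\frac{\Lambda^2}{L^2}\,dL,\qquad\text{where }u=s+\Lambda|z|+L.\tag{6}$$

**Lemma 2.** *There is an absolute constant $\Lambda$ with the following property. Let $\lambda_a,\lambda_b$ be any random vectors in a Euclidean space with $\log\mathrm Ee^{t|\lambda_k|}=O(1+t^2)$. Then (4) holds, $F$ is continuous and strictly increasing in each argument, and $F(\cdot,z)$ has limits $0$ and $1$.*

*Proof.* See Appendices D.1 and D.2.

Fix this $\Lambda$. Draw one uniform variable $U$, independent of the data, and define $Q_z$ by
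$$F(\hat\Delta+\operatorname{tr}A-Q_z,\;z)=U.\tag{7}$$
By Lemma 2, $Q_z$ is continuous and strictly increasing in $z$. It is therefore the $\Phi(z)$-quantile of a probability distribution.

**Theorem 2.** *Under Assumption A, for every $z\in\mathbb R$,*
$$\Pr(\Delta\le Q_z)\to\Phi(z)\qquad\text{and}\qquad Q_z=\hat\Delta+z\,\mathrm{SE}+O_p(1).$$
*Both statements hold uniformly over all models, priors and laws that satisfy the assumption with a given $B$. For a nested pair with bounded $\beta_n$, no calibrated distribution has $Q_z=\hat\Delta+z\,\mathrm{SE}+o_p(1)$ for every $z$.*

*Proof.* See Appendices D.3 and D.4.

The construction does not use $B$, $\beta_n$, or any knowledge of nesting or singularity.

A non-randomised bound follows by replacing $U$ in (7) with a small constant $\varepsilon$. By Markov's inequality applied to $1-F$, the limiting probability that $\Delta$ exceeds this bound is at most $(1-\Phi(z))/(1-\varepsilon)$.

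### 4.2 Regular Models

For regular pairs, the spectrum of $A$ is asymptotically non-random, and a simpler construction suffices. Fix any constant $\rho>0$ and define $S$, $w$ and $\sigma$ from it as in (5). Let $\alpha_j$ be the ordered eigenvalues of $A$. By Ostrowski's theorem (Horn and Johnson, 2013, Theorem 4.5.9), the ordered eigenvalues of $(I-ww^\top)A$ are $\kappa_j\alpha_j$ with $0<\kappa_j\le1$.

Take $Z,Z'$ standard normal, $E_j,E_j'$ standard exponential, and $I_j\sim\mathrm{Bernoulli}(1-\sigma\kappa_j)$, all independent given the data. Put
$$\eta=\sigma Z+\sum_j\alpha_jI_jE_j/\rho,\qquad W=Z'+\sum_j\alpha_jE_j'/\rho .$$

**Proposition 3.** *Draw $\eta$ once. For a regular pair, the law of $\hat\Delta+\operatorname{tr}A+S(\eta-W)$, given the data and $\eta$, is calibrated.*

*Proof.* See Appendix E.

This distribution has variance $(|v|^2+\rho^2)(1+\|A\|_F^2/\rho^2)$. Unlike (7), it remains wider than the normal approximation by a constant factor when the models are well separated. The factor is about $1.12$ if $\rho\approx2\|A\|_F$.

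For nested pairs we can avoid both this factor and the randomisation. The device is to condition on the direction of a Gaussian vector, as Yang et al. (2016) do in selective inference. Let
$$\Psi_q(R,\gamma)=\frac{\int_0^Rt^{q-1}\varphi(t-\gamma)\,dt}{\int_0^\infty t^{q-1}\varphi(t-\gamma)\,dt}.$$

**Proposition 4.** *For a nested pair, the distribution function*
$$x\mapsto\Psi_q\Big(\mathrm{SE},\;\mathrm{SE}+\frac{\hat\Delta-q-x}{\mathrm{SE}}\Big)$$
*is calibrated, and its quantiles satisfy $Q_z=\hat\Delta+z\,\mathrm{SE}+O_p(1)$.*

*Proof.* See Appendix E.

## 5 Conclusions

**Models With Similar Predictions.** The failure found by Sivula et al. (2025) extends beyond zero effects and beyond linear regression. Whenever the separation is bounded, the error has the form (2), and the standard error omits the variance due to $\nabla\tilde v$.

**Consequences.** Exact asymptotic calibration is nevertheless possible, including for singular models, by moving each normal quantile by $O_p(1)$ elpd units. For nested pairs, Proposition 4 achieves this using only $\hat\Delta$, SE and the number of added parameters.

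## 6 Discussion

**Constants and Small Data.** Our proof needs a very large $\Lambda$, so Theorem 2 is an existence result. Propositions 3 and 4 are the versions suited to computation. All the calibration results are asymptotic, and we have not studied their accuracy for small data sets.

**Randomisation.** We do not know whether exact calibration with bounded corrections is possible in general without randomisation.

**Other Models.** We verified Assumption A for compact parameter sets. For singular models we did so in $n^{-1/2}$-neighbourhoods of each fixed law, and we do not claim one constant $B$ for all true parameter values.

**Other Predictive Methods.** By (C.2), the pointwise terms of WAIC have the same expansion as those of LOO-CV. Theorems 1 and 2 therefore hold for WAIC as well.

## Appendix A. Normal Linear Regression

By Lemmas 1 and 2 of Sivula et al. (2025), err is a positive multiple of $\xi^\top T\xi+\gamma^\top\xi$ plus a constant, with $\xi$ standard Gaussian and $T$ symmetric. Its skewness is
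$$\frac{8\operatorname{tr}T^3+6\gamma^\top T\gamma}{(2\|T\|_F^2+|\gamma|^2)^{3/2}}.\tag{A.1}$$
Rescale so that the denominator is one, and put $x=\sqrt2\|T\|_F\in[0,1]$. The absolute value of the numerator is at most
$$\|T\|_F(8\|T\|_F^2+6|\gamma|^2)=\sqrt2(3x-x^3)\le2^{3/2}.$$
This proves (i).

For (ii), let $\mathsf D_k$ be the diagonal part of $\Pi_k$, and let $\Pi_k^\perp=I-\Pi_k$. Up to non-random constants, the LOO-CV score and the elpd of $\mathrm M_k$ are
$$-\frac{y^\top\Pi_k^\perp(I-\mathsf D_k)^{-1}\Pi_k^\perp y}{2\tau^2}\qquad\text{and}\qquad-\frac{(\Pi_ky-m)^\top(I+\mathsf D_k)^{-1}(\Pi_ky-m)}{2\tau^2}.$$
Substitute $y=m+\sigma_\star\xi$ and remove the factor $\sigma_\star^2/\tau^2$. Then $T=T_a-T_b$ and $\gamma=\gamma_a-\gamma_b$, where
$$T_k=\tfrac12\Pi_k(I+\mathsf D_k)^{-1}\Pi_k-\tfrac12\Pi_k^\perp(I-\mathsf D_k)^{-1}\Pi_k^\perp,$$
$$\gamma_k=-\{\Pi_k^\perp(I-\mathsf D_k)^{-1}+\Pi_k(I+\mathsf D_k)^{-1}\}\Pi_k^\perp m/\sigma_\star .$$
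Since $\|\mathsf D_k\|_F^2\le d_k\bar h$, we have $\|T-A_0\|_F\to0$. The matrix in braces is $I+O(\bar h)$ in operator norm, and $|\Pi_a^\perp m|\le|\Pi_b^\perp m|+\sigma_\star|\mu|$. Hence $|\gamma-\mu|=o(1+|\mu|)$. Insert these estimates in (A.1) and use $\operatorname{tr}(\Pi_a-\Pi_b)^3=d_a-d_b$. ∎

## Appendix B. Verifying the Assumption

Take $r=\sqrt{nK}$. A class indexed by a bounded Euclidean set, and Lipschitz in the index with coefficient $CH_0$, has polynomial bracketing numbers (van der Vaart, 1998, Example 19.7).

**Regular Pairs.** Condition (A1) is immediate. Since $K\asymp|\theta-\theta_k^*|^2$, comparing volumes of balls gives (A2). Moreover,
$$\frac{g_\theta}{1+r}=c^\top\int_0^1\dot\ell_k\big(\cdot,\theta_k^*+t(\theta-\theta_k^*)\big)\,dt,\qquad c=\frac{\sqrt n(\theta-\theta_k^*)}{1+r}.$$
The vector $c$ is bounded, and the right side is Lipschitz in $(c,\theta)$. Together with the moment bound on $g_0$, this gives (A3).

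**Analytic Pairs.** Put $f_\theta=\ell_k(\cdot,\theta)-\ell_k^*$ and $N(\theta)=P_0f_\theta^2$. The function $N$ is non-negative and analytic near $\Theta_k$. Hironaka's theorem (Watanabe, 2009, Theorem 2.3) provides, over a neighbourhood of each point, a proper surjective analytic map $\phi$ such that $N(\phi(u))\asymp u^{2\kappa}$ in local coordinates around every point of its domain. Here $\kappa$ is a multi-index.

By Cauchy's estimates, the Taylor coefficient of order $\alpha$ of $u\mapsto f_{\phi(u)}$ is bounded by $C^{1+|\alpha|}H_0$. The series thus converges in $L^2(P_0)$ near zero. Its norm is $O(|u^\kappa|)$, so every coefficient with $\alpha\not\ge\kappa$ vanishes almost surely. On a small cube, therefore,
$$f_{\phi(u)}=u^\kappa a(\cdot,u),\qquad|a|+|\nabla_ua|\le CH_0 .$$
By properness, the images of finitely many such cubes cover $\Theta_k$. On each cube, $g_\theta/(1+r)=c\,a(\cdot,u)$ with $c=\sqrt n\,u^\kappa/(1+r)$, and $c$ is bounded because $N\le CK$. Also, either $g_0=0$ or $\beta_n\asymp\|g_0\|_{P,4}\asymp\sqrt n$. This proves (A3).

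Condition (A1) follows from $\sqrt nPg_\theta=-r^2+P_0(h_ng_\theta)$.

Finally, $\pi_k(K\le t)\asymp t^{\lambda}(\log1/t)^{j}$ for small $t$, with constants $\lambda>0$ and $j\ge0$ (Watanabe, 2009, Section 7.1). The ratio in (A2) is therefore at most $CR^{2\lambda}$ when $R^2/n$ is small. Otherwise it is at most $Cn^\lambda\le C'R^{2\lambda}$. ∎

## Appendix C. The Gaussian Representation

### C.1 Coupling

Write $\mathrm{Cov}_n$ for covariance under $\mathbb P_n$.

**Lemma 3.** *We have $\sup_{\mathcal G}|\mathbb G_ng|=O_p(1)$. There are subspaces $V_n\subset L^2(P)$ of centred functions, with $\dim V_n\le\log n$ and orthogonal projection $\Pi$, and standard Gaussian vectors $\xi$ in $V_n$, such that*
$$\epsilon_n:=\sup_{g,g'\in\mathcal G}\Big\{|\mathbb G_ng-\langle\xi,\Pi g\rangle|+\|g-Pg-\Pi g\|_{P,2}+|\mathrm{Cov}_n(g,g')-\langle\Pi g,\Pi g'\rangle|\Big\}=o_p(1).$$

*Proof.* Fix $\delta$. Choose a member $g_j\in\mathcal G$ from each nonempty $\delta$-bracket, and assign to each $g$ the representative $g_{j(g)}$ of a bracket containing it. Let $V_n$ be the span of the functions $g_j-Pg_j$.

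We use Lemma 19.34 of van der Vaart (1998). For a class with envelope $H'$, $L^2(P)$-norms below $\delta$ and bracketing numbers $N(\cdot)$, it bounds $\mathrm E\sup|\mathbb G_nf|$ by a constant times
$$\int_0^\delta\sqrt{1\vee\log N(x)}\,dx+\sqrt n\,P\Big[H'\,1\big\{H'>\sqrt n\,\delta/\sqrt{1\vee\log N(\delta)}\big\}\Big].$$
For the class of differences $g-g_{j(g)}$, this gives
$$\limsup_n\mathrm E\sup_g|\mathbb G_n(g-g_{j(g)})|\le C\delta\sqrt{\log(2/\delta)}.$$
Dudley's entropy bound gives the same estimate for $\langle\xi,\Pi(g-g_{j(g)})\rangle$. Taking $\delta=1$ proves the first claim.

The vectors $(\mathbb G_ng_j)_j$ and $(\langle\xi,\Pi g_j\rangle)_j$ have bounded dimension and equal covariances. By Lyapunov's central limit theorem along subsequences, the Prokhorov distance between their laws tends to zero. Strassen's theorem then couples them so that their difference is $o_p(1)$.

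Intersect the brackets with $[-H,H]$. By Chebyshev's inequality, with probability tending to one, all brackets have $L^2(\mathbb P_n)$-size at most $2\delta$, and the empirical covariances of the $g_j$ are within $\delta$ of the true ones. The last two terms of $\epsilon_n$ are then $O(\delta)$. Now let $\delta\to0$ sufficiently slowly with $n$. ∎

### C.2 Two Posteriors

The actual posterior has $\pi_k$-density proportional to $\exp\{\sqrt nPg_\theta+\mathbb G_ng_\theta\}$. Define a Gaussian version, with density proportional to $\exp\{\sqrt nPg_\theta+\langle\xi,\Pi g_\theta\rangle\}$, and put
$$\tilde\lambda_a=\Pi(g_\theta+g_0),\qquad\tilde\lambda_b=\Pi g_\theta .$$
A tilde denotes a quantity from (1), (3), (5) or (6) computed from these vectors under the Gaussian version. Shifting $\xi$ by $\gamma$ reweights each posterior by $e^{\langle\gamma,\tilde\lambda_k\rangle}$. Hence $\tilde v$ is the gradient of a difference of log normalising constants, $\nabla\tilde v=\tilde A$, and $\nabla\tilde s$ is the Gaussian version of $\dot s$.

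Put $\iota g=n^{-1/2}(g(y_i)-\mathbb P_ng)_i$, so that $\langle\iota g,\iota g'\rangle=\mathrm{Cov}_n(g,g')$. A common translation of $\lambda_a$ and $\lambda_b$ changes none of $v,A,s,\dot s$. We may thus take $\lambda_a=\iota(g_\theta+g_0)$ and $\lambda_b=\iota g_\theta$.

We work on the event where $\epsilon_n\le1$ and $\sup_{\mathcal G}|\mathbb G_ng|+\mathbb P_nH^4\le C_0$. Its limiting probability is arbitrarily close to one for large $C_0$. Constants may depend on $B$ and $C_0$.

Both unnormalised log densities are within $C(1+r)$ of $-r^2$. By (A2), $\int e^{-r^2/2}d\pi_k\le C\pi_k(r\le1)$. Since $cr\le(c^2+r^2)/2$ for every $c$, either posterior satisfies
$$\mathrm Ee^{tr}\le e^{C(1+t^2)},\qquad t\ge0.\tag{C.1}$$
The same argument works for any fixed data set or value of $\xi$, with a constant depending on it. The hypothesis of Lemma 2 therefore always holds.

Consider a fixed number of independent posterior draws, and let $\bar r$ be one plus the sum of their values of $r$. Then $D\le C\bar r$, so $\psi(t)\le C(1+t^2)$. It follows that $s$ and $\|A\|_1$ are $O_p(1)$.

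**Lemma 4.** *The quantities $s$ and $\operatorname{tr}A^j$, $j\ge1$, are $O_p(1)$ and differ from their Gaussian versions by $o_p(1)$. If $\beta_n=O(1)$, the same holds for $\langle v,A^jv\rangle$ and $\langle v,A^j\dot s\rangle$, $j\ge0$.*

*Proof.* The two unnormalised log densities differ by at most $\epsilon_n(1+r)$. By (C.1), the two posterior expectations of any function bounded by $e^{C\bar r}$ differ by $O(\epsilon_n)$. Corresponding inner products of draws differ by $O(\epsilon_n\bar r^2)$, and $|D-\tilde D|\le C\sqrt{\epsilon_n}\,\bar r$. Boundedness of $\beta_n$ is needed only where $g_0$ enters, that is, through $v$.

The traces and $\langle v,A^jv\rangle$ are expectations of polynomials in such inner products, which proves the claim for them. In the same way, using (D.1) below, $\psi(t)$ and $\langle v,A^j\dot\psi(t)\rangle$ differ from their Gaussian versions by $O(\sqrt{\epsilon_n})$, uniformly for bounded $t$. The tails of the integrals defining $s$ and $\dot s$ are uniformly small, because $0\le\psi(t)\le C(1+t^2)$ and $|\dot\psi(t)|\le2\psi'(t)\le2\psi(t+1)$ by Appendix D.1. ∎

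### C.3 Expansion of the Scores

Fix a point $x$, and put $f=g_\theta(x)/\sqrt n$ and $\delta=H(x)/\sqrt n$. Then $|f|\le\delta(1+r)$, and
$$\big|\log\mathrm E_ke^{\pm f}\mp\mathrm E_kf-\tfrac12\mathrm{Var}_kf\big|\le C\min(\delta^2,\delta^3).\tag{C.2}$$
For $\delta\le1$, this follows from Taylor's theorem for $t\mapsto\log\mathrm E_ke^{tf}$ and (C.1). For $\delta>1$, (C.1) bounds each term by $C\delta^2$.

We have $\log p_k(x\mid y)=\ell_k^*(x)+\log\mathrm E_ke^f$. At $x=y_i$ we also have $\log p_k(y_i\mid y_{-i})=\ell_k^*(y_i)-\log\mathrm E_ke^{-f}$. The remainders in (C.2), summed over the data or integrated against $nP$, are $O(n^{-1/2})$. So the LOO-CV score of $\mathrm M_k$ minus its elpd equals
$$\sqrt n\,\mathbb G_n\ell_k^*+\mathrm E_k\mathbb G_ng_\theta-\tfrac12(\mathbb P_n+P)\mathrm{Var}_kg_\theta+o_p(1).$$

Write $\mathrm{Var}_kg_\theta=\frac12\mathrm E_k(g_\theta-g_{\theta'})^2$. By (A1), $Pg_\theta$ and $\mathbb P_ng_\theta$ are $O((1+r^2)/\sqrt n)$. Lemma 3 then shows that both $\mathbb P_n\mathrm{Var}_kg_\theta$ and $P\mathrm{Var}_kg_\theta$ equal $\operatorname{tr}\mathrm{Cov}_k(\lambda_k)+o_p(1)$. Therefore
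$$X:=\mathrm{err}+\operatorname{tr}A=\mathbb G_ng_0+\mathrm E_a\mathbb G_ng_\theta-\mathrm E_b\mathbb G_ng_\theta+o_p(1).\tag{C.3}$$

By (C.2), the centred vector of the $d_i$ is within distance $C(\sum_iH(y_i)^4/n^2)^{1/2}=O(n^{-1/2})$ of $v$. Also $|v|=|\iota g_0|+O_p(1)=O_p(\sqrt n)$. Thus $\mathrm{SE}=|v|+o_p(1)$.

If $\beta_n\to\infty$, then $|\iota g_0|/\beta_n\to1$ in probability and $\mathrm{err}=\mathbb G_ng_0+O_p(1)$. Lyapunov's theorem gives Theorem 1(i).

If $\beta_n=O(1)$, replace $\mathbb G_n$ and the posteriors in (C.3) by their Gaussian versions, as in Lemma 4. This gives
$$X=\langle\xi,\tilde v\rangle+o_p(1),\tag{C.4}$$
and Theorem 1(ii) follows from Lemma 4.

### C.4 Regular and Nested Pairs

Evaluate derivatives at $\theta_k^*$, and put $\mathcal I_k=-P\ddot\ell_k\succeq2cI$ and $\theta=\theta_k^*+\vartheta/\sqrt n$. Uniformly for bounded $\vartheta$,
$$\sqrt nPg_\theta=-\tfrac12\vartheta^\top\mathcal I_k\vartheta+O(n^{-1/2}),\qquad\|g_\theta-\vartheta^\top\dot\ell_k\|_{P,2}=O(n^{-1/2}).$$
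We have $|\xi|=o_p(\sqrt n)$, and (C.1) controls large $\vartheta$ because $r\asymp|\vartheta|$. Under the Gaussian version, $\vartheta$ is therefore asymptotically normal, with convergence of moments. Its covariance is $\mathcal I_k^{-1}$ and its mean is $\mathcal I_k^{-1}(\langle\xi,\Pi\dot\ell_{k,i}\rangle)_i$. Put
$$\Gamma_k=\sum_{i,j}(\mathcal I_k^{-1})_{ij}\,\Pi\dot\ell_{k,i}\otimes\Pi\dot\ell_{k,j},\qquad A_0=\Gamma_a-\Gamma_b,\qquad\mu=\Pi g_0 .$$
Taking the posterior moments of $\Pi g_\theta$ and $\langle\xi,\Pi g_\theta\rangle$, both bounded by $C(1+r)$, we obtain
$$\|\tilde A-A_0\|_1+|\tilde v-\mu-A_0\xi|+|\langle\xi,\tilde v-\mu-A_0\xi\rangle|=o_p(1).\tag{C.5}$$
This proves Theorem 1(iii). ∎

For Corollary 1, the vector $\vartheta^*=\sqrt n(\theta_a^*-\theta_b^*)$ is bounded. By Lemma 3 and the expansion of $g_\theta$, we have $\Pi\dot\ell_b=\dot\ell_b+o(1)$ in $L^2(P)$. The information identity shows that, up to $o(1)$, $\Gamma_b$ is the orthogonal projection onto the span of all the $\Pi\dot\ell_{b,i}$, and $\Gamma_a$ is the projection onto the span of the first $d_a$.

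Also $\mu=\vartheta^{*\top}\Pi\dot\ell_b+o(1)$. Expanding $P\dot\ell_a=0$ gives $(\mathcal I_b\vartheta^*)_i=o(1)$ for $i\le d_a$. Thus $-A_0$ is asymptotically a projection of rank $q$ whose range contains $\mu$. Taking $Y=-(\mu+A_0\xi)$ gives the stated limit.

The limit of err/SE is at least $q/|Y|-|Y|-\beta$. It exceeds a large $t$ with probability at least $ct^{-q}$, so it is not normal. Hence calibration fails whenever $\beta_n$ has a bounded subsequence. The converse is Theorem 1(i). ∎

## Appendix D. The General Calibration

In D.1 and D.2, $C$ denotes absolute constants, independent of $\Lambda\ge8$.

### D.1 The Scale

Restricting the integral in (3) to $t\ge1$ gives $s^3\ge2+\psi(1)$. Markov's inequality gives $\Pr(D>\psi(1)+x)\le e^{-x}$, so $\mathrm ED^2\le(\psi(1)+2)^2\le s^6$. Hence
$$\|A\|_1\le\operatorname{tr}\mathrm{Cov}(\lambda_a)+\operatorname{tr}\mathrm{Cov}(\lambda_b)\le\tfrac12\mathrm ED^2\le s^6/2.$$

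Let $\chi(x)=\exp\{(2+x)^{1/3}\}$. The moment hypothesis holds locally uniformly under reweighting, so $s$ is continuously differentiable, with
$$\dot s=\frac{\int\chi'(\psi)\,\dot\psi\,e^{-t}dt}{\int\chi(\psi)\,e^{-t}dt},\qquad\dot\psi(t)=2\,\mathrm E\big[(e^{tD-\psi(t)}-1)(\lambda_a+\lambda_b)\big].\tag{D.1}$$
Take a third independent pair of draws, and put $D''=|\lambda_a-\lambda_a''|+|\lambda_b-\lambda_b''|$. Given the first pair, $D$ and $D''$ are independent with the same law. Chebyshev's association inequality gives
$$|\dot\psi(t)|\le2\,\mathrm E[e^{tD-\psi(t)}D'']\le2\,\mathrm E[e^{tD-\psi(t)}D]=2\psi'(t).$$
Integration by parts gives $\int\chi'(\psi)\psi'e^{-t}dt\le\int\chi(\psi)e^{-t}dt$. Thus $|\dot s|\le2$, and (4) is proved.

### D.2 Monotonicity

**Size of the Correction.** We have $\sigma^2+|w|^2=1$, $\partial_uw=-7\sigma^2w/u$ and $\partial_u\sigma=7\sigma|w|^2/u$. With (4), these give
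$$\|J\|_1\le8/u,\qquad\|\partial_uJ\|_1\le C/u^2.$$
The polynomial $j!\,e_j$ is the diagonal of a symmetric $j$-linear form. At rank-one matrices $a_ib_i^\top$, this form equals $\det(\langle a_i,b_l\rangle)_{i,l}$, which is at most $\prod_i|a_i||b_i|$ in modulus. Expanding in singular values yields
$$|e_j(J)|\le\frac{\|J\|_1^j}{j!},\qquad|\partial_ue_j(J)|\le\frac{\|\partial_uJ\|_1\|J\|_1^{j-1}}{(j-1)!}.\tag{D.2}$$
Write $G_J=\Phi+\Xi$. Using $\mathrm{He}_j(t)=\mathrm E(t+iZ)^j$ with $Z$ standard normal, we obtain
$$u|\Xi|+\frac{u\,|\partial_t\Xi|}{1+|t|}+u^2|\partial_u\Xi|\le C\varphi(t)e^{8|t|/u},\tag{D.3}$$
where $\partial_u\Xi$ is taken at fixed $t$.

Now set $t=(x+zS)/\rho$, $x_0=x+z|v|$ and $\nu(L)=\Lambda^2/L^2$. All integrals below are over $L\ge\Lambda^2$. Since $0\le S-|v|\le\rho$,
$$|t-x_0/\rho|\le|z|.\tag{D.4}$$
By (D.3), $|G_J(t)-1\{t>0\}|\le Ce^{-|t|}$. Hence $F$ is continuous and
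$$|F(x,z)-1\{x_0>0\}|\le C\int\nu\,e^{|z|-|x_0|/\rho}\,dL.\tag{D.5}$$
This gives the limits $0$ and $1$.

**The Correction Is Small on Average.** Put
$$\mathcal R=\frac{1+|t|}u\Big(1+\frac{\Lambda|t|}u\Big)e^{8|t|/u}.$$
For either weight $\omega=\nu/\rho$ or $\omega=\nu/\sigma$, let $I_\omega=\int\omega\varphi(t)\,dL$. We claim that
$$\int\omega\,\varphi(t)\,\mathcal R\,dL\le C\Lambda^{-1/3}I_\omega.\tag{D.6}$$

Where $|t|\le u\Lambda^{-2/3}$, we have $\mathcal R\le C\Lambda^{-1/3}$.

Consider instead a value $L$ with $|t|>u\Lambda^{-2/3}$. Since $u\ge\Lambda(\Lambda+|z|)$,
$$u\le|t|^{3/2},\qquad|t|\ge2\Lambda,\qquad1+|z|\le|t|/2 .$$
Let $N=s+\Lambda|z|+\Lambda^2+|x_0|$. By (D.4), $N\le u+2u^7|t|\le|t|^{12}$.

We compare $L$ with the values $L'\in[N,2N]$, marking their quantities with primes. We have $N\le u'\le3N$, so (D.4) gives $|t'|\le1+|z|\le|t|/2$. Since $\sigma'/\sigma\le\max(1,\rho'/\rho)\le(3N)^7$, both weights satisfy $\omega(L)\le CN^9L^{-2}\omega(L')$. Integrating over $L'$ gives
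$$\omega(L)\,\varphi(t/2)\le CN^9L^{-2}I_\omega .$$
As $\mathcal R\le(1+|t|)^2e^{|t|}$, it follows that
$$\omega(L)\varphi(t)\mathcal R\le CL^{-2}|t|^{110}e^{|t|-3t^2/8}I_\omega\le C\Lambda^{-1}L^{-2}I_\omega .$$
Integrating over $L$ proves (D.6).

**Monotonicity in $x$.** By (D.3) and (D.6),
$$\partial_xF=\int\frac\nu\rho\{\varphi(t)+\partial_t\Xi\}\,dL\ge(1-C\Lambda^{-1/3})I_{\nu/\rho}.$$

**Monotonicity in $z$.** For $z>0$,
$$\partial_zF=\int\nu\Big[\{\varphi(t)+\partial_t\Xi\}\Big(\frac1\sigma+\Lambda\partial_ut\Big)+\Lambda\partial_u\Xi\Big]dL,$$
where
$$\partial_ut=\frac{7(z\sigma-t)}u=-\frac{7(x+z|v|^2/S)}{u\rho}.$$
We have $\Lambda|\partial_ut|\le7(1+\Lambda|t|/u)$. The terms containing $\Xi$ are thus bounded by $C\nu\varphi(t)\mathcal R/\sigma$, and (D.6) applies to them.

It remains to bound $\int\nu\varphi(t)\partial_ut\,dL$ from below. If $x_0\le0$, then $\partial_ut\ge0$ and the integral is non-negative. If $x_0>0$, then $t>0$ for every $L$. Integrating by parts and dropping a non-negative boundary term gives
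$$\int\nu\,\varphi(t)\,\partial_ut\,dL\ge\int\nu'(L)\{1-\Phi(t)\}\,dL\ge-\frac3{\Lambda^2}\int\nu\varphi(t)\,dL .$$
Here we used $|\nu'|\le2\nu/\Lambda^2$ and $1-\Phi(t)\le\sqrt{\pi/2}\,\varphi(t)$. In both cases,
$$\partial_zF\ge(1-C\Lambda^{-1/3})I_{\nu/\sigma}.$$

For $z<0$, the remaining integral has the opposite sign. Replacing $(x,z)$ by $(-x,-z)$ changes the sign of $t$ and reduces it to the case just treated. A sufficiently large absolute $\Lambda$ makes all these derivatives positive, which proves Lemma 2. ∎

### D.3 Exactness in the Gaussian Version

We omit tildes in this subsection. Fix $z$ and $L$. Since $\nabla v=A$ and $\nabla s=\dot s$, differentiating $w=v/S$ gives $\nabla w=\sigma J$, which is bounded. Lemma 1 at the argument $it$, with $|w|^2=1-\sigma^2$, reads
$$\mathrm E\big[e^{-it\langle\xi,w\rangle}\det(I+it\sigma J)e^{-t^2\sigma^2/2}\big]=e^{-t^2/2},\qquad t\in\mathbb R.\tag{D.7}$$
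Since $G_J'=\varphi\sum_{j\ge0}e_j(J)\mathrm{He}_j$,
$$\int e^{it\sigma x}G_J'(x)\,dx=\det(I+it\sigma J)e^{-t^2\sigma^2/2}.$$
Thus (D.7) is the Fourier transform of the finite signed measure
$$\mathrm E\int1\{\sigma x-\langle\xi,w\rangle\in\cdot\,\}\,G_J'(x)\,dx,$$
and this measure must be $\mathrm N(0,1)$. Evaluating it on $(-\infty,z]$ gives $\mathrm EG_J((\langle\xi,v\rangle+zS)/\rho)=\Phi(z)$. Integrating over $L$ and restoring the tildes,
$$\mathrm E\,\tilde F(\langle\xi,\tilde v\rangle,z)=\Phi(z)\qquad\text{for every }n.\tag{D.8}$$

### D.4 Proof of Theorem 2

Given the data, $\hat\Delta+\operatorname{tr}A-Q_z$ has distribution function $F(\cdot,z)$. Since $s=O_p(1)$, (D.5) shows that this variable equals $-z|v|+O_p(1)$. Theorem 1 then gives $Q_z=\hat\Delta+z\,\mathrm{SE}+O_p(1)$.

For calibration, it suffices to treat subsequences along which $\beta_n$ is bounded or tends to infinity. In the second case, the quantile bound and Theorem 1(i) give the claim.

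Suppose that $\beta_n$ is bounded. By (7),
$$\Pr(\Delta\le Q_z)=\Pr(U\le F(X,z))=\mathrm EF(X,z).$$
Fix $L$. By Newton's identities, each $e_j(J)$ is a continuous function of finitely many of the quantities in Lemma 4. By (D.2), the series defining $G_J$ converges uniformly. Lemma 4 and (C.4) therefore show that the integrand of (6) at $x=X$ differs by $o_p(1)$ from its Gaussian version at $x=\langle\xi,\tilde v\rangle$. Since $G_J$ is uniformly bounded, dominated convergence and (D.8) give $\mathrm EF(X,z)\to\Phi(z)$.

The sequence of models, priors and laws was arbitrary, so both statements are uniform.

For the last claim, pass to a subsequence on which $\beta_n$ converges. If $Q_z=\hat\Delta+z\,\mathrm{SE}+o_p(1)$ for all $z$, calibration would force the limit of err/SE to be standard normal. Appendix C.4 shows that it is not. ∎

## Appendix E. The Closed-Form Calibrations

Again we may assume that $\beta_n$ converges in $[0,\infty]$.

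**Proof of Proposition 3.** The probability integral transform is the conditional probability that $W\ge X/S+\eta$. We show that $X/S+\eta$ and $W$ have the same continuous limit law.

If $I\sim\mathrm{Bernoulli}(1-p)$ and $E$ is an independent standard exponential variable, then $\mathrm Ee^{-itIE}=(1+itp)/(1+it)$. Hence
$$\mathrm E\big[e^{-it(X/S+\eta)}\mid y\big]=e^{-itX/S-t^2\sigma^2/2}\,\frac{\det\{I+it(I-ww^\top)A/S\}}{\det(I+itA/\rho)}.\tag{E.1}$$
Pass to a subsequence on which the nonzero eigenvalues of $A_0$, at most $d_a+d_b$ in number, converge. By Lemma 4, (C.5) and (D.2), the denominator converges in probability to a constant $\mathcal D(t)$ with $|\mathcal D(t)|\ge1$. Thus $\mathrm E[e^{-itW}\mid y]\to e^{-t^2/2}/\mathcal D(t)$, which is the transform of a continuous law.

If $\beta_n\to\infty$, the determinant in the numerator tends to one, $\sigma\to0$, and $X/S\to\mathrm N(0,1)$. The mean of (E.1) then tends to $e^{-t^2/2}/\mathcal D(t)$.

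If $\beta_n$ is bounded, Lemma 4, (C.4) and (C.5) show that (E.1) differs by $o_p(1)$ from the same expression for the field $\mu+A_0\xi$. Both expressions have modulus at most one. For this field $\nabla w=(I-ww^\top)A_0/S$, so Lemma 1 gives the exact mean $e^{-t^2/2}/\det(I+itA_0/\rho)$. The limit is again $e^{-t^2/2}/\mathcal D(t)$. ∎

**Proof of Proposition 4.** By monotone likelihood ratios, $\Psi_q(R,\cdot)$ decreases continuously from $1$ to $0$, so the formula defines a distribution function.

Suppose that $\beta_n$ has a finite limit. By Corollary 1, the value of this function at $\Delta$ converges in law to $\Psi_q(|Y|,\gamma)$, where $\gamma=\langle\mathrm EY,Y/|Y|\rangle$. Given $Y/|Y|$, the length $|Y|$ has density proportional to $t^{q-1}\varphi(t-\gamma)$ on $t>0$. The limit is therefore uniform. The quantile bound holds because $Q_z-\hat\Delta$ is a continuous function of SE, whose limit is almost surely positive.

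Suppose that $\beta_n\to\infty$. Expanding $t^{q-1}$ around $R$ gives $\Psi_q(R,R-c)=\Phi(c)+O(1/R)$ as $R\to\infty$, uniformly for bounded $c$. Thus
$$Q_z=\hat\Delta-q+\{z+O_p(1/\mathrm{SE})\}\,\mathrm{SE},$$
and Theorem 1(i) gives calibration. ∎
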